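\documentclass[final]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spans}{span}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\angles}[1]{\langle #1\rangle}
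\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Diagonality and similarity]{Diagonality and Similarity: \\ a dimension-free Fillmore theorem \\ for operators and operator tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonals of the similarity orbit of every operator on a separable Hilbert space, and hence of every similarity invariant class of operators. The only obstructions are the trace and the growth of the Ky Fan norms. We also find the best condition number of the similarity up to an absolute constant, in finite and infinite dimensions.

More generally, we characterize the joint diagonals of the similarity orbit of any finite family of operators whose unital span has no nonzero member of small rank. Applications include inner products of dual frame pairs and a multivariable Schur--Horn theorem for Riesz bases.
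\end{abstract}

\maketitle

\section{INTRODUCTION}

All Hilbert spaces below are complex and separable, and $N=\dim H$ may be finite or infinite. A ``basis'' is orthonormal unless it is called a Riesz basis. The diagonal of $X\in B(H)$ in a basis $\{e_n\}_{n=1}^N$ is the sequence $\diag X=\angles{(Xe_n,e_n)}$, and all sequences compared with it have $N$ terms. For $S$ invertible we write $\cond S=\norm{S}\norm{S^{-1}}$. The diagonal of $S^{-1}XS$ is the diagonal of the matrix of $X$ in the Riesz basis $\{Se_n\}$.

Let $s_j(X)=\inf\{\norm{X-F}:\rank F<j\}$. The \emph{Ky Fan norms} of an operator and of a sequence are
\[
\norm{X}_{(k)}=\sum_{j=1}^k s_j(X),\qquad \norm{d}_{(k)}=\sup_{\#A\le k}\sum_{n\in A}\abs{d_n}.
\]
We use the standard facts \cite[Chapter II]{GK} that $s_j(X)$ decreases to the essential norm $\norm{X}_e$ and that
\begin{equation}\label{eq:kyfan}
\norm{\diag X}_{(k)}\le\norm{X}_{(k)},\qquad \norm{AXA'}_{(k)}\le\norm{A}\norm{X}_{(k)}\norm{A'}.
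\end{equation}

Loreaux and Weiss \cite{LW} gave the name \emph{diagonality} to two problems: to describe the diagonals of one operator, and to describe the diagonals of a class of operators. We recall where these problems stand; see \cite{LWsurvey} for a survey.

\begin{enumerate}[leftmargin=0cm,itemindent=0.75cm,labelwidth=\itemindent,labelsep=0cm,align=left,topsep=6pt,itemsep=6pt]
\item For a selfadjoint operator the first problem is governed by majorization. The theory runs from the Schur--Horn theorem \cite{Horn}, through Kadison \cite{Kad} and Kaftal--Weiss \cite{KW10}, to the work of Bownik--Jasper \cite{BJ1,BJ2,BJ3}, which now covers all compact selfadjoint operators. For normal operators the natural analogue of the Schur--Horn theorem already fails in dimension three (see \cite{Arv}).

\item For a general operator the known conditions are mostly sufficient ones. Extending work of Fan \cite{Fan}, Herrero \cite{Her} and Bourin \cite{Bou}, M\"uller and Tomilov \cite{MT} proved that a sequence in the interior of the essential numerical range is a diagonal if its distances to the boundary are not summable. Their theorem applies to tuples as well. It gives no information on matrices or compact operators.

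\item Classes of operators can have simple answers even when their members do not. Examples are the unitary operators and the compact operators with given singular values \cite{JLW}. Several other solved classes are invariant under similarity: nilpotents (Fong \cite{Fong}), idempotent matrices (Giol--Kovalev--Larson--Nguyen--Tener \cite{GKLNT}), and the two classes in the next theorem, which settled a problem of Jasper in frame theory.
\end{enumerate}

\begin{theorem}[\cite{LW}]\label{thm:LW}
Let $N=\infty$. Every bounded sequence is a diagonal of an idempotent. A sequence is a diagonal of a nonzero finite rank idempotent if and only if it lies in $\ell^1$ and has positive integer sum.
\end{theorem}

For matrices, one classical theorem handles all similarity invariant classes.

\begin{theorem}[Fillmore \cite{Fil}]
A nonscalar $T\in M_n(\C)$ is similar to a matrix with diagonal $d\in\C^n$ if and only if $\sum d_i=\trace T$.
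\end{theorem}

Fillmore's proof is an induction on $n$. It gives no bound on the similarity that is uniform in $n$, and in infinite dimensions \eqref{eq:kyfan} imposes further restrictions. This suggests three questions.

\begin{question}\label{q1}
Given $T\in B(H)$, which sequences are diagonals of operators similar to $T$?
\end{question}

\begin{question}\label{q2}
How well conditioned can the similarity be?
\end{question}

\begin{question}\label{q3}
Which diagonals can be given to several operators by one similarity?
\end{question}

Besides Theorem~\ref{thm:LW}, the closest earlier work on Question~\ref{q1} that we know of is that of Fan and Fong \cite{FF} on the zero sequence. Our first main theorem answers Questions~\ref{q1} and~\ref{q2} for all operators and all sequences.

\begin{restatable*}{theorem}{singletheorem}\label{thm:single}
Let $T\in B(H)$ be nonscalar. A sequence $d$ is a diagonal of $S^{-1}TS$ for some invertible $S$ if and only if
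\[
\rho(d,T)\coloneqq\sup_{k\ge1,\ \lambda\in\C}\frac{\norm{d-\lambda}_{(k)}}{\norm{T-\lambda I}_{(k)}}<\infty
\]
and $\sum_n(d_n-\lambda)=\trace(T-\lambda I)$ whenever $T-\lambda I$ is trace-class. In that case
\[
\rho(d,T)\le\inf\cond S\le C\rho(d,T),
\]
where the infimum is over all such $S$, and $C$ is an absolute constant.
\end{restatable*}

To our knowledge the estimate is new even for matrices. In infinite dimensions the criterion takes the following form.

\begin{restatable*}{corollary}{trichotomy}\label{cor:tri}
Let $N=\infty$ and let $T$ be nonscalar. The diagonals of the operators similar to $T$ are:
\begin{enumerate}
\item all bounded sequences, if $T$ is not a scalar plus a compact operator;
\item all $\lambda+d$ with $\norm{d}_{(k)}=O(\norm{K}_{(k)})$, if $T=\lambda I+K$ with $K$ compact but not trace-class;
\item all $\lambda+d$ with $d\in\ell^1$ and $\sum d_n=\trace K$, if $T=\lambda I+K$ with $K$ trace-class.
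\end{enumerate}
\end{restatable*}

Theorem~\ref{thm:LW} is the case where $T$ is a projection. Part (i) is essentially known: one enlarges the essential numerical range by a similarity, as in \cite{AS}, and applies \cite{Her} or \cite{Bou}. That method does not reach (ii) or (iii).

Theorem~\ref{thm:single} is the case $m=1$ of our second main theorem, which addresses Question~\ref{q3}. To prescribe the diagonals of $T_1,\dots,T_m$ is to prescribe a linear map on $\spans\{I,T_1,\dots,T_m\}$, and we state the result in those terms. No commutativity or normality is assumed. Put
\[
r(1)=0,\qquad r(m)=100m^5\quad(m\ge2).
\]

\begin{restatable*}{theorem}{tupletheorem}\label{thm:main}
Let $\T\subseteq B(H)$ be a subspace of dimension $m+1\ge2$ which contains $I$ and whose nonzero members have rank greater than $r(m)$. For a linear map $\varphi=\angles{\varphi_n}:\T\to\ell^\infty$ with $\varphi(I)=\angles{1,1,\dots}$, the following are equivalent:
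\begin{enumerate}
\item there are a basis and an invertible $S$ with $\varphi(X)=\diag(S^{-1}XS)$ for all $X\in\T$;
\item $\sum_n\varphi_n(X)=\trace X$ for every trace-class $X\in\T$, and
\[
\rho(\varphi)\coloneqq\sup_{k\ge1,\ 0\ne X\in\T}\frac{\norm{\varphi(X)}_{(k)}}{\norm{X}_{(k)}}<\infty.
\]
\end{enumerate}
Every $S$ in \textup{(i)} has $\cond S\ge\rho(\varphi)$, and $S$ can be chosen with $\cond S\le C(m,\gamma)\rho(\varphi)$, where $\gamma$ is any constant such that $\norm{X}\le\gamma\,s_{r(m)+1}(X)$ on $\T$.
\end{restatable*}

Such a $\gamma$ exists by compactness, and $\gamma=1$ works when $m=1$. For $m\ge2$ some rank hypothesis is necessary, although our $r(m)$ is not optimized (Remark~\ref{rem:rank}). The constants come partly from a compactness argument and are not explicit.

The proof does not rely on earlier Schur--Horn theorems. We find a basis in which certain off-diagonal entries $a_j(X)$ control the Ky Fan norms of all $X\in\T$, modulo scalars. An explicit similarity then redistributes multiples of these entries along the diagonal, with no error term (Section~2). The multiples are supplied by a majorization theorem for vector-valued sequences (Section~3). Section~4 assembles the proof, and Section~5 contains the applications.

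\section{MOVING DIAGONAL ENTRIES BY SIMILARITIES}

Fix $m\ge1$. Let $\nu=1$ if $m=1$ and $\nu=2m$ otherwise, and set
\[
R=\nu^2,\qquad w=2m+3,\qquad c=(2m+2)w,\qquad B=mRw.
\]
All of these depend only on $m$. We group the positive integers into the sets $G_q=\{(q-1)m+1,\dots,qm\}$. Indices are always finite, so $j\le J$ is no restriction when $J=\infty$.

\begin{definition}\label{def:adapted}
Let $\{e_i\}_{i=1}^N$ be a basis, and let $J\le\infty$ satisfy $Jw\le N$. For $1\le j\le J$ put
\[
L_j=\spans\{e_i:(j-1)w<i\le jw\},\qquad u_j=e_{jw-1},\qquad v_j=e_{jw}.
\]
An operator $X$ is \emph{adapted} if $Xu_j\in L_j$ and $X^*v_j\in L_j$ for all $j\le J$. A scalar matrix $t=(t_{ij})_{i\le N,\,j\le J}$ is \emph{forward} if $t_{ij}=0$ whenever $i\le jw$.

For any scalar matrix $t$, let $[t]$ be the operator norm of the matrix $(\abs{t_{ij}}^{1/2})$. If $[t]<\infty$, each column of $t$ has $\ell^1$-norm at most $[t]^2$, and we write $t_{\bullet j}=\sum_it_{ij}$.
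\end{definition}

\begin{proposition}\label{prop:move}
Let $t$ be forward with $[t]\le1/5$. There is an invertible $S$ with $\cond S\le4$ such that, for every adapted $X$ and every $i$,
\begin{equation}\label{eq:move}
(S^{-1}XSe_i,e_i)=(Xe_i,e_i)+\sum_j\big(t_{ij}-t_{\bullet j}(e_i,v_j)\big)(Xu_j,v_j).
\end{equation}
If the rows of $t$ indexed by the basis vectors of $L_j$ are zero, then $Su_j=u_j$ and $(S^{-1})^*v_j=v_j$.
\end{proposition}

\begin{proof}
We first treat one column. The vectors
\[
\xi_j=\sum_i\abs{t_{ij}}^{1/2}e_i,\qquad \eta_j=\sum_i\sgn(t_{ij})\abs{t_{ij}}^{1/2}e_i
\]
are orthogonal to $L_1+\dots+L_j$. Define $E_jx=(x,\xi_j)u_j$ and $F_jx=(x,v_j)\eta_j$. Then $E_j^2=F_j^2=F_jE_j=0$, so
\[
S_j\coloneqq(I+E_j)(I-F_j)\quad\text{has inverse}\quad I+F_j-E_j.
\]
For $e_i\perp L_j$ we have
\[
S_je_i=e_i+(e_i,\xi_j)u_j,\qquad (S_j^{-1})^*e_i=e_i+(e_i,\eta_j)v_j.
\]
Moreover,
\begin{align*}
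S_ju_j&=u_j, & (S_j^{-1})^*u_j&=u_j-\xi_j,\\
S_jv_j&=v_j-\eta_j-t_{\bullet j}u_j, & (S_j^{-1})^*v_j&=v_j,
\end{align*}
and both operators fix the other basis vectors of $L_j$. Hence every $Y$ with $Yu_j,Y^*v_j\in L_j$ satisfies
\begin{equation}\label{eq:onestep}
(YS_je_i,(S_j^{-1})^*e_i)=(Ye_i,e_i)+\big(t_{ij}-t_{\bullet j}(e_i,v_j)\big)(Yu_j,v_j)
\end{equation}
for all $i$.

Now let $S^{(n)}=S_n\cdots S_1$. For $k>j$ the space $L_j$ reduces $S_k$, and $S_k$ is the identity on it. So for adapted $X$ the operator $Y=(S_n\cdots S_{j+1})^{-1}X(S_n\cdots S_{j+1})$ has $Yu_j=Xu_j$ and $Y^*v_j=X^*v_j$. Applying \eqref{eq:onestep} for $j=n,n-1,\dots,1$ proves \eqref{eq:move} for $S^{(n)}$, with the sum restricted to $j\le n$.

It remains to bound these products. Let $E$ and $F$ be the sums over $j$ of the entrywise absolute values of the matrices of $E_j$ and $F_j$. Both have norm $[t]$, so $W=E+F+EF$ has norm less than $1/2$. The entrywise absolute values of the $S_j-I$ sum to at most $W$, and so do those of the $S_j^{-1}-I$. On expanding the products, each entry of $S^{(n)}$ or of its inverse is seen to be a partial sum of an absolutely convergent series, dominated by the corresponding entry of $\sum_{k\ge0}W^k$. The latter matrix has norm at most $2$. If $J<\infty$, take $S=S^{(J)}$. If $J=\infty$, dominated convergence shows that $S^{(n)}$, its inverse and their adjoints converge strongly, and we take $S=\lim S^{(n)}$. In both cases $\norm{S^{\pm1}}\le2$ and \eqref{eq:move} holds.

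Under the hypothesis of the last assertion, every $S_k$ fixes $u_j$ and every $(S_k^{-1})^*$ fixes $v_j$.
\end{proof}

A forward matrix cannot prescribe the first few diagonal entries. For those we need a simultaneous Fillmore theorem in bounded dimension. As in Borobia's algorithm for one matrix \cite{Bor}, we use two similarities. The genericity argument is of a kind familiar from rigidity theory (cf.\ \cite{KNN}).

\begin{lemma}\label{lem:matrix}
For all $m,n\ge1$ and $A\ge1$ there is a constant $C$ with the following property. Let $Y_1,\dots,Y_m\in M_n(\C)$ have norm at most $A$. Suppose there are orthonormal vectors $u_1,\dots,u_{mR},v_1,\dots,v_{mR}$ such that every $Y=\sum_bz_bY_b$ satisfies
\begin{equation}\label{eq:nondeg}
(Yu_j,v_k)=0\quad(j\ne k),\qquad \max_b\abs{z_b}\le A\max_{j\in G_q}\abs{(Yu_j,v_j)}\quad(q\le R).
\end{equation}
If $d^{(b)}\in\C^n$ has sum $\trace Y_b$ and $\norm{d^{(b)}}_\infty\le A$ for each $b$, then there is an $S$ with $\cond S\le C$ and $\diag(S^{-1}Y_bS)=d^{(b)}$ for all $b$.
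\end{lemma}

\begin{proof}
Consider an array $\omega_{ik}\in\C^m$, where $i$ and $k$ range over disjoint finite sets $I_1$ and $I_2$. Let $\mathbf1_i$ denote the coordinate vectors of $\C^{I_1\cup I_2}$. Call the array \emph{full} if the vectors $\omega_{ik}\otimes(\mathbf1_i-\mathbf1_k)$ span the space of all $\C^m$-valued functions on $I_1\cup I_2$ with sum zero.

There is a full $\nu\times\nu$ array. This is clear for $m=1$. For $m\ge2$ let $I_1,I_2$ be copies of $\mathbb Z/2m\mathbb Z$, and let $\omega_{ik}$ be the $b$th coordinate vector when $k-i\in\{2b-1,2b\}$. For each $b$ these pairs form a connected graph on $I_1\cup I_2$, which gives fullness.

Put $H_1=\spans\{u_j\}$, $H_2=H_1^\perp$ and $\omega(x,y)=((Y_bx,y))_{b=1}^m$. By \eqref{eq:nondeg}, the vectors $\omega(u_j,v_j)$, $j\in G_q$, span $\C^m$ for each $q\le R$. Since $R=\nu^2$, we may relabel these groups as $G_{ik}$ and write our full array as $\omega_{ik}=\sum_{j\in G_{ik}}\zeta_j\,\omega(u_j,v_j)$. Then $\omega_{ik}=\omega(x_i,y_k)$ for
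\[
x_i=\sum_k\sum_{j\in G_{ik}}\zeta_ju_j\in H_1,\qquad y_k=\sum_i\sum_{j\in G_{ik}}v_j\in H_2.
\]
Fullness of $(\omega(x_i,y_k))$ means that some minor, a polynomial in the real coordinates of the $x_i$ and $y_k$, is nonzero. It therefore holds on a dense open subset of $H_1^\nu\times H_2^\nu$. Intersecting finitely many dense open sets, we find linear bases $\{x_i\}$ of $H_1$ and $\{y_k\}$ of $H_2$ for which every $\nu\times\nu$ subarray of $(\omega(x_i,y_k))$ is full. The whole array is then full.

Take orthonormal bases $\{e_i\}$ of $H_1$ and $\{e_k'\}$ of $H_2$. We may compute diagonals in their union, since a unitary can be absorbed into $S$. Let $U=U_1\oplus U_2$ be given by $Ue_i=x_i$ and $(U^{-1})^*e_k'=y_k$. For $Z:H_2\to H_1$,
\[
\begin{pmatrix}I&Z\\0&I\end{pmatrix}
\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix}
\begin{pmatrix}I&-Z\\0&I\end{pmatrix}
=\begin{pmatrix}Y_{11}+ZY_{21}&*\\Y_{21}&Y_{22}-Y_{21}Z\end{pmatrix}.
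\]
This conjugation changes the joint diagonal of the $U^{-1}Y_bU$ by
\[
\sum_{i,k}Z_{ik}\,\omega(x_i,y_k)\otimes(\mathbf1_i-\mathbf1_k).
\]
The change is linear in $Z$, and by fullness every change with sum zero occurs.

If we keep $U$ and the bases fixed and perturb the $Y_b$ slightly, this linear map stays surjective and has a uniformly bounded right inverse. So one constant $C$ serves a neighborhood of $(Y_1,\dots,Y_m)$. The tuples satisfying the hypotheses form a compact set, and a finite cover finishes the proof.
\end{proof}

\section{MAJORIZATION FOR SEQUENCES OF FUNCTIONALS}

In this section $V$ is a complex vector space of dimension $m$, and $\lesssim$ hides a constant depending only on $m$. We are given two sequences in $V^*$, one of which weakly majorizes the other when both are evaluated at any $X\in V$. We need a single matrix relating them for all $X$. Majorization in each direction does not imply joint majorization (see \cite{Pin}), but we can afford to lose a constant.

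The first lemma is the usual growth estimate for Gaussian elimination. Fix a Euclidean norm on $V^*$. Given nonempty bounded sets $\mathcal A_1\supseteq\dots\supseteq\mathcal A_m$ in $V^*$, call $a_1,\dots,a_m$ \emph{pivots} if $a_i\in\mathcal A_i$ and
\[
h_i\coloneqq\dist(a_i,V_{i-1})\ge\tfrac12\sup_{a\in\mathcal A_i}\dist(a,V_{i-1}),\quad\text{where }V_i=\spans\{a_1,\dots,a_i\}.
\]
Note that $a_i$ can be chosen before $\mathcal A_{i+1}$ is known.

\begin{lemma}\label{lem:pivot}
If $a_1,\dots,a_m$ are pivots, then $\abs{a(X)}\le3^m\max_i\abs{a_i(X)}$ for all $a\in\mathcal A_m$ and $X\in V$.
\end{lemma}

\begin{proof}
Let $p\le m$ be maximal with $h_1,\dots,h_p>0$. Then $\mathcal A_m\subseteq V_p$, so $a=\sum_{i\le p}z_ia_i$. The vectors $a,a_{i+1},\dots,a_p$ lie in $\mathcal A_i$, so their components in $V_i\ominus V_{i-1}$ have norm at most $2h_i$. Hence $\abs{z_i}\le2(1+\sum_{l>i}\abs{z_l})$, and downward induction gives $1+\sum_i\abs{z_i}\le3^p$.
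\end{proof}

The next lemma makes the passage from one direction to all directions at once.

\begin{lemma}\label{lem:transport}
Let $g_l,f_l$ $(0\le l\le\Lambda$, where $\Lambda\le\infty)$ be seminorms on $V$ with $\sum_{h\le l}g_h\le\sum_{h\le l}f_h$ for all $l$. There are numbers $\tau_{lh}\ge0$ $(h\le l)$ such that
\[
g_l\le\sum_{h\le l}\tau_{lh}f_h\quad\text{for all }l,\qquad \sum_l\tau_{lh}\le C_m\quad\text{for all }h,
\]
where $C_0=0$ and $C_m=7C_{m-1}+4$.
\end{lemma}

\begin{proof}
By taking entrywise limits we may assume $\Lambda<\infty$. We induct on $m$, the case $m=0$ being trivial. Put $n_l=\sum_{h\le l}f_h$. Let $l_0=0$, and let $l_{s+1}$ be the least $l>l_s$ such that $n_l\ge2n_{l_s}$ on all of $V$. If there is none, put $l_{s+1}=\Lambda+1$ and stop.

Fix $s$, and write $p=n_{l_s}$ and $l'=l_{s+1}-1$. We claim that for $l_s\le l\le l'$ there are nonnegative coefficients with
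\begin{equation}\label{eq:epoch}
g_l\le\mu_lp+\sum_{l_s<h\le l}\tau'_{lh}f_h,\qquad \sum_l\mu_l\le3C_{m-1}+2,\qquad\sum_l\tau'_{lh}\le C_{m-1}.
\end{equation}
If $l'=l_s$, take $\mu_{l_s}=1$. Otherwise there is $X_0\in V$ with $p(X_0)=1$ and $n_{l'}(X_0)<2$. By the Hahn--Banach theorem there is $\theta\in V^*$ with $\theta(X_0)=1$ and $\abs\theta\le p$. Put $f'_{l_s}=p$ and $f'_h=f_h$ for $l_s<h\le l'$. The induction hypothesis gives $g_l\le\sum_{l_s\le h\le l}\tau'_{lh}f'_h$ on $\ker\theta$, with $\sum_l\tau'_{lh}\le C_{m-1}$. Applying this to $X-\theta(X)X_0$, we get
\[
g_l(X)\le g_l(X_0)p(X)+\sum_{l_s\le h\le l}\tau'_{lh}\big(f'_h(X)+f'_h(X_0)p(X)\big)\qquad(X\in V).
\]
So we may take $\mu_l=g_l(X_0)+\tau'_{l,l_s}+\sum_h\tau'_{lh}f'_h(X_0)$. Both $\sum_lg_l(X_0)$ and $\sum_hf'_h(X_0)$ are at most $n_{l'}(X_0)<2$, and \eqref{eq:epoch} follows.

The choice of $l_s$ gives $p\le2\sum_{l_{s-1}<h\le l_s}f_h$, where $l_{-1}=-1$. Substitute this in \eqref{eq:epoch}. Each $f_h$ occurs directly for at most one $s$, and through the substitution for at most one $s$. Its total coefficient is thus at most $C_{m-1}+2(3C_{m-1}+2)=C_m$.
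\end{proof}

Bounds on the row and column sums of $t$ do not bound $[t]$, but they do when $t$ is sparse. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sparse}
[t]^2\le n\sup_j\sum_i\abs{t_{ij}}\quad\text{if each row of $t$ has at most $n$ nonzero entries,}
\end{equation}
and likewise with rows and columns exchanged. Also $[t+t']\le[t]+[t']$. We obtain sparsity from a standard extreme point argument, followed by a splitting into rows and columns like that used for Schur bounded patterns \cite{DD}.

\begin{lemma}\label{lem:sparse}
Let $a_j\in V^*$. Let $t$ be a matrix with finitely supported rows, whose rows and columns have $\ell^1$-norm at most $1$. There is a matrix $t'$, supported within the support of $t$, with $[t']\lesssim1$ and $\sum_jt'_{ij}a_j=\sum_jt_{ij}a_j$ for all $i$.
\end{lemma}

\begin{proof}
All the conclusions pass to entrywise limits, so we may assume that there are finitely many rows. Consider the nonnegative matrices $x$, supported within the support of $t$, which have the same row and column sums as $(\abs{t_{ij}})$ and satisfy $\sum_jx_{ij}\sgn(t_{ij})a_j=\sum_jt_{ij}a_j$. They form a nonempty polytope, defined by $2m+1$ real equations for each row and one for each column.

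Let $x$ be a vertex. A set of nonzero entries of $x$ meeting $n_1$ rows and $n_2$ columns has at most $(2m+1)n_1+n_2$ members, since otherwise $x$ could be perturbed in two opposite directions on that set. By Hall's marriage theorem, each nonzero entry can be assigned to its row or to its column so that every row receives at most $2m+1$ entries and every column at most one. Now \eqref{eq:sparse} shows that $t'_{ij}=x_{ij}\sgn(t_{ij})$ satisfies $[t']\le\sqrt{2m+1}+1$.
\end{proof}

We also need to remove the column sums, which appear in \eqref{eq:move}. This is where the trace enters, through a lemma in the spirit of the L\'evy--Steinitz theorem. A \emph{relation} among $\angles{a_j}$ is a finitely supported scalar sequence $z$ with $\sum z_ja_j=0$.

\begin{lemma}\label{lem:balance}
Let $a_j\in V^*$ and $\abs{\beta_j}\le1$ for $j\le J$. Suppose that $\sum\beta_ja_j(X)=0$ whenever $\sum\abs{a_j(X)}<\infty$. Then $\beta$ is an entrywise sum of relations $z^{(k)}$, each with at most $2m+1$ nonzero entries, such that $\sum_k\abs{z_j^{(k)}}\le5$ for all $j$. If $J<\infty$, at most $J$ relations are needed.
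\end{lemma}

\begin{proof}
Let $z\ne0$ be a relation. By Carath\'eodory's theorem, $0$ is a convex combination of at most $2m+1$ of the vectors $z_ja_j$ with $z_j\ne0$. Rescale the weights $\theta_j$ so that the largest is $1$. Subtracting the relation $\angles{\theta_jz_j}$ from $z$ shrinks its support. By repetition, $z$ is a sum of relations with at most $2m+1$ nonzero entries, whose absolute values add up to $\angles{\abs{z_j}}$ and whose number is at most the size of the support of $z$. This settles the case $J<\infty$, where $\beta$ is itself a relation.

Let $J=\infty$. Passing to a quotient of $V$, we may assume that the $a_j$ separate points. We claim that $\beta$ lies in the entrywise closure of the absolutely convex set $\mathcal K$ of relations bounded by $1$. If not, some finitely supported $y$ satisfies
\[
\Big|\sum\beta_jy_j\Big|>\mu\coloneqq\sup_{z\in\mathcal K}\Big|\sum z_jy_j\Big|.
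\]
By the duality between $\ell^1$ and $\ell^\infty$ on $\C^n$, there is $X_n\in V$ with $\sum_{j\le n}\abs{y_j-a_j(X_n)}\le\mu$. Finitely many $a_j$ already separate points, so $\angles{X_n}$ is bounded. A cluster point $X$ satisfies $\sum_j\abs{y_j-a_j(X)}\le\mu$. Thus $\sum\abs{a_j(X)}<\infty$, and $\abs{\sum\beta_jy_j}=\abs{\sum\beta_j(y_j-a_j(X))}\le\mu$, a contradiction.

Put $x^{(0)}=0$. Choose $x^{(k)}\in\mathcal K$ and $n_1<n_2<\cdots$ so that $\abs{x^{(k)}_j-\beta_j}\le2^{-k}$ for $j\le n_k$, and $x^{(k)}_j=0$ for $j>n_{k+1}$. For each $j$, one of these two conditions applies to all but at most one $k$, and so $\sum_{k\ge1}\abs{x_j^{(k)}-x_j^{(k-1)}}\le1+2+\frac32$. Apply the first paragraph to each $x^{(k)}-x^{(k-1)}$.
\end{proof}

We can now produce the matrix required by Proposition~\ref{prop:move}. For $N\ge2cmR$ set
\begin{equation}\label{eq:QJ}
Q=\lfloor N/(2cm)\rfloor\ge R,\qquad J=mQ,
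\end{equation}
with $Q=J=\infty$ if $N=\infty$.

\begin{proposition}\label{prop:flow}
Let $N\ge2cmR$, and let $\delta=\angles{\delta_i}_{i=1}^N$ and $\angles{a_j}_{j=1}^J$ be sequences in $V^*$. Suppose that
\begin{equation}\label{eq:dominate}
\norm{\delta(X)}_{(k)}\le\sum_{j\le mk}\abs{a_j(X)}\qquad(X\in V,\ k\le Q),
\end{equation}
and that $\sum\delta_i(X)=0$ whenever $\sum\abs{a_j(X)}<\infty$. Then there is a forward matrix $t$ with $[t]\lesssim1$ such that
\begin{enumerate}
\item $t_{ij}=0$ for $i\le B$, and $\sum_jt_{ij}a_j=\delta_i$ for $i>B$;
\item $t_{\bullet j}=0$ for $j>m$, and $-\sum_{j\le m}t_{\bullet j}a_j=\sum_{i\le B}\delta_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Merge the first $B$ terms into $\delta_0=\sum_{1\le i\le B}\delta_i$, and index rows for now by $\Omega=\{0\}\cup\{i:B<i\le N\}$.

\emph{Step 1: Sorting the rows.} We define finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$ in $\Omega$, and write $\varepsilon_q(X)=\sup\{\abs{\delta_i(X)}:i\in\Omega\setminus A_q\}$, with $\sup\emptyset=0$. The $\delta_i$ are bounded by \eqref{eq:dominate}. So Lemma~\ref{lem:pivot} gives a set $P_q\subseteq\Omega\setminus A_q$ of at most $m$ indices with $\varepsilon_q\le3^m\max_{i\in P_q}\abs{\delta_i}$. Put
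\[
A_{q+1}=A_q\cup P_q\cup\{i\in\Omega:i\le2B(q+1)\}.
\]
The $P_q$ are disjoint, and hence $\sum_{q<k}\varepsilon_q(X)\le3^m(B+1)\norm{\delta(X)}_{(k)}$.

Let $\Lambda=\lfloor\log_2Q\rfloor\le\infty$. Put $\Omega_0=A_1$ and $\Omega_l=A_{2^l}\setminus A_{2^{l-1}}$ for $1\le l\le\Lambda$. If $\Lambda<\infty$, add all remaining indices to $\Omega_\Lambda$, noting that $N\lesssim2^\Lambda$. These sets partition $\Omega$, we have $\#\Omega_l\lesssim2^l$, and every nonzero $i\in\Omega_l$ exceeds $B2^l$. The seminorms $g_l=2^l\max_{i\in\Omega_l}\abs{\delta_i}$ satisfy $g_0\le\varepsilon_0$ and $g_l\le2^l\varepsilon_{2^{l-1}}$ for $l\ge1$. Since the $\varepsilon_q$ decrease,
\[
\sum_{h\le l}g_h\le4\sum_{q<2^l}\varepsilon_q\lesssim\sum_{j\le m2^l}\abs{a_j}\qquad(l\le\Lambda).
\]

\emph{Step 2: Solving the row equations.} Let $\Gamma_0=\{1,\dots,m\}$ and $\Gamma_h=\{j:m2^{h-1}<j\le m2^h\}$ for $h\ge1$, and put $f_h=\sum_{j\in\Gamma_h}\abs{a_j}$. Lemma~\ref{lem:transport} gives $\tau_{lh}\ge0$ with $\sum_l\tau_{lh}\lesssim1$ and
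\[
\abs{\delta_i(X)}\le2^{-l}\sum_{h\le l}\tau_{lh}\sum_{j\in\Gamma_h}\abs{a_j(X)}\qquad(i\in\Omega_l,\ X\in V).
\]
By the Hahn--Banach theorem, $\delta_i=\sum_{j\le m2^l}t'_{ij}a_j$ with $\abs{t'_{ij}}\le2^{-l}\tau_{lh}$ for $j\in\Gamma_h$. Set the other entries of $t'$ equal to zero. A row in $\Omega_l$ has at most $m2^l$ nonzero entries, and $\#\Omega_l\lesssim2^l$. So all rows and columns have $\ell^1$-norm $\lesssim1$, and by Lemma~\ref{lem:sparse} we may assume $[t']\lesssim1$ without enlarging the support. Row $0$ is supported on $j\le m$. If $0\ne i\in\Omega_l$ and $t'_{ij}\ne0$, then $jw\le B2^l<i$.

\emph{Step 3: Removing the column sums.} The numbers $\beta_j=\sum_{i\in\Omega}t'_{ij}$ satisfy $\abs{\beta_j}\lesssim1$. If $\sum\abs{a_j(X)}<\infty$, absolute convergence gives $\sum_j\beta_ja_j(X)=\sum_{i\in\Omega}\delta_i(X)=0$. Decompose $\beta=\sum_kz^{(k)}$ by Lemma~\ref{lem:balance}, after scaling. Choose distinct indices $i_k>B$ with $i_k>jw$ for all $j$ in the support of $z^{(k)}$. This is possible also when $N<\infty$, since there are then at most $J$ relations, while $Jw\ge B$ and $N-Jw\ge J$.

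Subtract $z^{(k)}$ from row $i_k$ of $t'$ for each $k$. The row equations are unchanged, all column sums become zero, and by \eqref{eq:sparse} the quantity $[\,\cdot\,]$ remains $\lesssim1$. Finally, delete row $0$ and insert zero rows for $1\le i\le B$. The resulting matrix $t$ is forward and has $t_{\bullet j}=-t'_{0j}$, so it satisfies (i) and (ii).
\end{proof}

\section{JOINT DIAGONALS OF SIMILARITY ORBITS}

We begin with the well-known fact that off-diagonal entries control the distance to the scalars. For a closed subspace $M$ with $\dim M\ge2$, let $X_M$ be the compression of $X$ to $M$, and put
\[
\sigma_M(X)=\sup\{\abs{(Xu,v)}:u,v\in M\text{ orthonormal}\}.
\]

\begin{lemma}\label{lem:offdiag}
If $\lambda$ is in the closure of the numerical range of $X_M$, then $\norm{X_M-\lambda I}\le3\sigma_M(X)$.
\end{lemma}

\begin{proof}
Any two points of the numerical range of $X_M$ belong to that of a two-dimensional compression $Y$ of $X_M$. By the Toeplitz--Hausdorff theorem, $Y-\frac12(\trace Y)I$ has zero diagonal in some basis, so its norm is at most $\sigma_M(X)$. Thus the numerical range of $X_M$ has diameter at most $2\sigma_M(X)$. For a unit vector $x\in M$, the component of $(X_M-\lambda I)x$ along $x$ therefore has norm at most $2\sigma_M(X)$. The orthogonal component has norm at most $\sigma_M(X)$.
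\end{proof}

For the rest of this section $\T$ and $\gamma$ are as in Theorem~\ref{thm:main}, and $\lesssim$ hides a constant depending only on $m$ and $\gamma$. We take $V=\T/\C I$, so $V^*$ consists of the functionals on $\T$ vanishing at $I$. The next construction uses a device common in the subject (see \cite{MT}): new vectors are chosen orthogonal to the images of all earlier ones.

\begin{proposition}\label{prop:basis}
Let $N\ge2cmR$, and define $Q,J$ by \eqref{eq:QJ}. There is a basis in which every $X\in\T$ is adapted and the functionals $a_j(X)=(Xu_j,v_j)$ have the following property. Each $X\in\T$ has a translate $X^\circ=X-\lambda I$ with
\begin{align}
\norm{X^\circ}&\lesssim\max_{j\in G_q}\abs{a_j(X)}&&(q\le R),\label{eq:top}\\
\norm{X^\circ}_{(k)}&\lesssim\sum_{j\le mk}\abs{a_j(X)}&&(k\le Q).\label{eq:control}
\end{align}
\end{proposition}

\begin{proof}
Fix a sequence $\angles{x_j}$ dense in $H$. Suppose that mutually orthogonal $w$-dimensional spaces $L_1,\dots,L_{j-1}$ have been chosen, with sum $K_j$. Let $M_j$ be the orthogonal complement of $\{Xx,X^*x:X\in\T,\ x\in K_j\}$. Its codimension is at most $c(j-1)$, so $\dim M_j\ge2$. Let $\mathcal A_j\subseteq V^*$ consist of the functionals $X\mapsto(Xu,v)$ with $u,v\in M_j$ orthonormal. These sets decrease with $j$. Choose $a_j\in\mathcal A_j$, with corresponding vectors $u_j,v_j$, by the pivot rule applied within the group $G_q$ containing $j$.

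The vectors $Xu_j$ and $X^*v_j$, for $X\in\T$, span a subspace of $K_j^\perp$ which has dimension at most $2m+2$ and contains $u_j,v_j$. Let $L_j\subseteq K_j^\perp$ be a $w$-dimensional space containing this subspace and the projection of $x_j$ onto $K_j^\perp$. Give $L_j$ a basis ending in $u_j,v_j$. If $N=\infty$, the $L_j$ span a dense subspace of $H$. If $N<\infty$, stop at $j=J$ and complete the basis arbitrarily. Every $X\in\T$ is adapted to the resulting basis.

Given $X$, the closures of the numerical ranges of the $X_{M_j}$ are nested compact sets. Take $\lambda$ in their intersection. The operator $X^\circ$ differs from its compression to $M_j$, extended by zero, by an operator of rank at most $2c(j-1)$. So Lemmas~\ref{lem:offdiag} and~\ref{lem:pivot} give
\[
s_{n_q}(X^\circ)\le3\sigma_{M_{qm}}(X)\le3^{m+1}\max_{j\in G_q}\abs{a_j(X)},\qquad n_q\coloneqq2c(qm-1)+1.
\]
For $q\le R$ we have $n_q\le r(m)+1$. Indeed $n_1=1$ if $m=1$, while
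\begin{equation}\label{eq:numbers}
2cmR=8m^3(2m+2)(2m+3)\le84m^5<r(m)\qquad(m\ge2).
\end{equation}
Hence $\norm{X^\circ}\le\gamma s_{n_q}(X^\circ)$, which proves \eqref{eq:top}. Since $n_{q+1}-n_q=2cm$, we also have
\[
\norm{X^\circ}_{(k)}\le(n_1-1)\norm{X^\circ}+2cm\sum_{q\le k}s_{n_q}(X^\circ),
\]
and \eqref{eq:control} follows.
\end{proof}

All the ingredients of the theorem on tuples are now in place.

\tupletheorem

\begin{proof}
The implication (i)$\implies$(ii) and the bound $\cond S\ge\rho(\varphi)$ follow from \eqref{eq:kyfan} and the similarity invariance of the trace. Assume (ii), and write $\rho=\rho(\varphi)$. Taking $X=I$ shows that $\rho\ge1$.

\emph{Case 1: $N<2cmR$.} Since $N=\rank I>r(m)$, \eqref{eq:numbers} forces $m=1$ and $N<40$. By Lemma~\ref{lem:offdiag}, after scaling and translating, $\T$ is spanned by $I$ and an operator $T$ with $\norm T\le3$ and $(Tu,v)=1$ for some orthonormal $u,v$. Let $D$ multiply $u$ by $\rho$ and fix $u^\perp$. Lemma~\ref{lem:matrix}, with $A=3$, applies to $\rho^{-1}D^{-1}TD$ and the sequence $\rho^{-1}\varphi(T)$. This gives (i) with condition number $\lesssim\rho$.

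\emph{Case 2: $N\ge2cmR$.} Work in the basis of Proposition~\ref{prop:basis}, and define $\delta_i\in V^*$ by $\delta_i(X)=\varphi_i(X)-(Xe_i,e_i)$. By \eqref{eq:kyfan} and \eqref{eq:control},
\[
\norm{\delta(X)}_{(k)}=\norm{\delta(X^\circ)}_{(k)}\le2\rho\norm{X^\circ}_{(k)}\lesssim\rho\sum_{j\le mk}\abs{a_j(X)}\qquad(k\le Q).
\]
If $\sum\abs{a_j(X)}<\infty$, then $X^\circ$ is trace-class, by \eqref{eq:control} or because $N<\infty$. So (ii) gives $\sum\delta_i(X)=\sum\delta_i(X^\circ)=0$.

Apply Proposition~\ref{prop:flow} to a suitable multiple of $\delta$, and rescale the matrix it provides. We obtain a number $\alpha$ with $\rho\le\alpha\lesssim\rho$, and a forward matrix $t$ with $[t]\le1/5$ which satisfies both conclusions of that proposition for $\angles{\delta_i}$ and $\angles{\alpha a_j}$.

Let $D$ multiply every $u_j$ by $\alpha$ and fix the other basis vectors. For $X\in\T$, the operator $D^{-1}XD$ is adapted, has the same diagonal as $X$, and satisfies $(D^{-1}XDu_j,v_j)=\alpha a_j(X)$. Let $S$ be the similarity which Proposition~\ref{prop:move} associates with $t$, and put $X'=(DS)^{-1}X(DS)$. By \eqref{eq:move},
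\begin{equation}\label{eq:almost}
(X'e_i,e_i)=\varphi_i(X)\quad(i>B),\qquad\sum_{i\le B}(X'e_i,e_i)=\sum_{i\le B}\varphi_i(X).
\end{equation}
For $j,k\le mR$, the last assertion of Proposition~\ref{prop:move} shows that $(X'u_j,v_k)$ equals $\alpha a_j(X)$ if $j=k$, and $0$ otherwise.

It remains to correct the entries in $L=\spans\{e_1,\dots,e_B\}$. By \eqref{eq:top}, the functionals $a_1,\dots,a_m$ form a linear basis of $V^*$, and the dual basis of $V$ has representatives $X_1,\dots,X_m\in\T$ with $\norm{X_b}\lesssim1$. Put
\[
Y_b=\alpha^{-1}(X_b')_L,\qquad d^{(b)}=\alpha^{-1}\angles{\varphi_i(X_b)}_{i=1}^B.
\]
Then $\norm{Y_b}\le4\norm{X_b}$ and $\norm{d^{(b)}}_\infty\le\norm{X_b}$, and $d^{(b)}$ has sum $\trace Y_b$ by \eqref{eq:almost}. For $X=\sum z_bX_b$ and $q\le R$,
\[
\max_b\abs{z_b}=\max_{j\le m}\abs{a_j(X^\circ)}\le\norm{X^\circ}\lesssim\max_{j\in G_q}\abs{a_j(X)}.
\]
Thus Lemma~\ref{lem:matrix} applies with $n=B$ and with $A$ depending only on $m$ and $\gamma$. It gives $U\in B(L)$ with $\diag(U^{-1}Y_bU)=d^{(b)}$ for all $b$, and after scaling $\norm{U^{\pm1}}\lesssim1$.

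Conjugation by $U\oplus I$ does not affect the diagonal entries with $i>B$. So the similarity $DS(U\oplus I)$ produces the required diagonal for $X_1,\dots,X_m$ and $I$, and hence for all of $\T$. Its condition number is $\lesssim\alpha\lesssim\rho$.
\end{proof}

We record an inequality for later use. If $0$ is in the essential spectrum of $K$, then $\abs\mu\le\norm{K+\mu I}_e$ for all $\mu\in\C$, and therefore
\begin{equation}\label{eq:shift}
k\abs\mu\le\norm{K+\mu I}_{(k)},\qquad\norm K_{(k)}\le2\norm{K+\mu I}_{(k)}.
\end{equation}

\begin{remark}\label{rem:rank}
The rank hypothesis cannot be dropped when $m=2$. On $\ell^2$ let $T_bx=(x,e_b)e_1$ for $b=1,2$, and put $\varphi(T_1)=\angles{2^{-n}}$ and $\varphi(T_2)=0$. Condition (ii) holds by \eqref{eq:shift}. The diagonal of $S^{-1}T_bS$ is $\angles{\xi(n)\overline{\eta_b(n)}}$, where $\xi=S^{-1}e_1$ and $\eta_b=S^*e_b$. The first prescription forces $\xi$ to have no zero entry, and the second then gives the contradiction $\eta_2=0$.

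For $N=\infty$ and any finite dimensional $\T\ni I$, however, (ii) still implies (i) up to errors in $\ell^1$. To see this, apply the theorem to a complement, containing $I$, of the finite rank members of $\T$. On those members both $\varphi(X)$ and $\diag(S^{-1}XS)$ are absolutely summable.
\end{remark}

\section{DIAGONALS OF SIMILARITY INVARIANT CLASSES AND APPLICATIONS}

We start with a single operator.

\singletheorem

\begin{proof}
Either side of the equivalence forces $d$ to be bounded. Apply Theorem~\ref{thm:main} to $\T=\spans\{I,T\}$ and $\varphi(T)=d$, with $m=\gamma=1$. Letting $\lambda\to\infty$ shows that $\rho(d,T)\ge1$, so $\rho(\varphi)=\rho(d,T)$.
\end{proof}

\trichotomy

\begin{proof}
In case (i) no translate of $T$ is trace-class, and for some $\epsilon>0$ we have $\norm{T-\lambda I}_{(k)}\ge k\norm{T-\lambda I}_e\ge\epsilon k(1+\abs\lambda)$ for all $k,\lambda$. So $\rho(d,T)$ is finite exactly when $d$ is bounded. In the other cases we may assume $T=K$. By \eqref{eq:shift}, $\rho(d,K)$ is finite exactly when $\norm d_{(k)}=O(\norm K_{(k)})$. For nonzero trace-class $K$ this means $d\in\ell^1$. The trace condition is empty in case (ii), and reads $\sum d_n=\trace K$ in case (iii).
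\end{proof}

The diagonals of any similarity invariant class are obtained by taking a union of these sets. Besides Theorem~\ref{thm:LW}, we recover Fong's theorem \cite{Fong} that every bounded sequence is a diagonal of a nilpotent. Part (ii) shows, for example, that the operators similar to the Volterra operator have as diagonals exactly the sequences with $\norm d_{(k)}=O(\log(k+1))$. In the language of Kaftal and Weiss \cite{KW11}, the single similarity orbit of a compact operator outside the trace class produces the whole arithmetic mean closure of the ideal it generates.

Next we consider simultaneous zero diagonals.

\begin{corollary}
Let $I,T_1,\dots,T_m$ be linearly independent, with span $\T$ as in Theorem~\ref{thm:main}, and let $\mathcal S=\spans\{T_1,\dots,T_m\}$.
\begin{enumerate}
\item If $N=\infty$, one similarity gives all the $T_b$ zero diagonal in a common basis if and only if $\mathcal S$ contains no compact perturbation of $I$ and its trace-class members have trace zero.
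\item If $N<\infty$ and all $\trace T_b=0$, there is such a similarity with condition number at most $C(m,\gamma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\varphi_n(X+\mu I)=\mu$ for $X\in\mathcal S$. If $N=\infty$, then $\rho(\varphi)<\infty$ means that the functional $X+\mu I\mapsto\mu$ is dominated by a multiple of the essential norm. As $\T$ is finite dimensional, this means that it vanishes on the compact members of $\T$. If $N<\infty$, then for $k\le N$ we have $\abs\mu=\abs{\trace(X+\mu I)}/N\le\norm{X+\mu I}_{(k)}/k$, so $\rho(\varphi)=1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

A \emph{dual frame pair} in $H$ is a pair of sequences $f_n=Ae_n$, $g_n=A'e_n$ $(n\in\mathbb N)$, where $A,A':\ell^2\to H$ are bounded and $AA'^*=I$. Jasper's problem, solved in \cite{LW}, asks for the possible sequences $\angles{(f_n,g_n)}$. It is the case $\mathcal S=\C I$ of the next result.

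\begin{corollary}
Let $\mathcal S\subseteq B(H)$ be a subspace of dimension $m\ge1$ whose nonzero members have rank greater than $r(m)$. A linear map $\varphi:\mathcal S\to\ell^\infty(\mathbb N)$ has the form $\varphi(X)=\angles{(Xf_n,g_n)}$ for a dual frame pair if and only if $\sum\varphi_n(X)=\trace X$ for trace-class $X\in\mathcal S$ and, for some constant $\rho$, $\norm{\varphi(X)}_{(k)}\le\rho\norm X_{(k)}$ for all $X\in\mathcal S$ and all $k$.
\end{corollary}

\begin{proof}
For necessity, use $\varphi(X)=\diag(A'^*XA)$, \eqref{eq:kyfan} and $\trace(A'^*XA)=\trace(XAA'^*)$. For sufficiency, let $\T=(\mathcal S\oplus0)+\C I$ act on $H\oplus\ell^2$, and extend $\varphi$ by $(X\oplus0)+\mu I\mapsto\varphi(X)+\mu$. Members of $\T$ with $\mu\ne0$ are not compact, and by \eqref{eq:shift} the extension satisfies the Ky Fan inequalities with constant $2\rho+1$. Theorem~\ref{thm:main} provides $S$ and a basis $\{e_n\}$. If $P$ is the projection onto $H$, then $f_n=PSe_n$ and $g_n=P(S^{-1})^*e_n$ form the required pair.
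\end{proof}

Finally we return to normal operators. The normal matrix with eigenvalues $0,1,\mathrm i$ does not have the diagonal $\angles{\frac12,\frac{\mathrm i}2,\frac{1+\mathrm i}2}$, although this sequence is a doubly stochastic image of the eigenvalues (see \cite{Arv}). Riesz bases with a uniform bound remove all such failures. For one normal operator the multiplicity hypothesis below is empty and the bound is absolute.

\begin{corollary}
Let $T_1,\dots,T_m$ be diagonal in a common basis, with joint eigenvalues $\lambda_n\in\C^m$, each of multiplicity greater than $r(m)$. Let $\Pi$ be an $N\times N$ doubly stochastic matrix. Then $\angles{\sum_n\Pi_{in}\lambda_n}_{i=1}^N$ is a joint diagonal of $S^{-1}T_1S,\dots,S^{-1}T_mS$ for some $S$ whose condition number is bounded in terms of $m$ alone.
\end{corollary}

\begin{proof}
We may assume that $\T=\spans\{I,T_1,\dots,T_m\}$ has dimension $m'+1\ge2$. Every $X\in\T$ is diagonal, with each eigenvalue of multiplicity greater than $r(m)\ge r(m')$, so we may take $\gamma=1$. The map $\varphi(X)=\Pi\diag X$ is unital and preserves the trace. It has $\rho(\varphi)=1$, because doubly stochastic matrices do not increase Ky Fan norms of sequences. Theorem~\ref{thm:main} completes the proof.
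\end{proof}

\end{document}
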